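\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\Sym}{{\rm Sym}}

\title[Hilbert's SOS cones by two blow-ups]{The boundaries of Hilbert's SOS cones\\ by two blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sums of three squares of ternary cubics form a hypersurface of degree $83200$,
and sums of four squares of quaternary quadrics form one of degree $38475$.
Blekherman, Hauenstein, Ottem, Ranestad and Sturmfels identified these boundary
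components of Hilbert's SOS cones with Noether-Lefschetz divisors and read off
their degrees from modular forms. We give an elementary proof of their theorem.
Each hypersurface is a projection of a variety of symmetric matrices of low rank.
Two blow-ups with smooth centers remove the base locus, and both degrees are then
computed by hand.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_{n,2d}$ be the closed convex cone of real forms of degree $2d$ in $n$
variables that are sums of squares (SOS). By a theorem of Hilbert \cite{Hil},
there are non-negative forms outside $\Sigma_{3,6}$ and outside $\Sigma_{4,4}$.
The {\em algebraic boundary} of such a cone is the Zariski closure of its
topological boundary. Blekherman, Hauenstein, Ottem, Ranestad and Sturmfels
determined it for these two cones.

Throughout, $(n,d)$ is $(3,3)$ or $(4,2)$, and $R=\CC[x_1,\ldots,x_n]$.
Thus $R_d$ has dimension $10$, and $\PP(R_{2d})=\PP^{m+1}$ with $m=26$ or $m=33$.
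We write $D\subset\PP(R_{2d})$ for the Zariski closure of the set of sums of $n$
squares of forms of degree $d$.

\begin{theorem}[{\cite[Theorem 1]{BHORS}}] \label{thm:main}
The variety $D$ is an irreducible hypersurface, and it is the only component of
the algebraic boundary of $\Sigma_{n,2d}$ besides the discriminant. Its degree is
$83200$ for ternary sextics and $38475$ for quaternary quartics. In both cases,
$D$ defines a Noether-Lefschetz divisor in a moduli space of polarized K3 surfaces.
\end{theorem}

The hard part is the degree. The proof in \cite{BHORS} takes it from the
Noether-Lefschetz series of Maulik and Pandharipande \cite{MP}, which depend on
the modularity theorems of Borcherds and of Kudla and Millson. A second proof for
quartics is due to Cukierman, Lopez and Vainsencher \cite{CLV}. They use the
description of the Hilbert scheme component of elliptic quartic curves as a
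twofold blow-up of a Grassmannian, and they evaluate Bott's formula on it by computer.

The proof given here treats both cases together, and it needs no modular forms,
no Hilbert schemes and no computer. Let $S_n\subset\PP(\Sym^2R_d)$ be the variety
of symmetric $10\times10$-matrices of rank at most $n$. Multiplication of forms
defines a linear projection $\mu:S_n\dashrightarrow D$. The degree of $S_n$ is
classical, and we subtract from it the contribution of the base locus of $\mu$:
\[
83200\,=\,183040-99840, \qquad 38475\,=\,306735-268260 .
\]
A sum of three or four squares is a $2\times2$-determinant. Hence the base locus
consists of $2\times2$-matrices of forms whose determinant is zero, and these are
classified by unique factorization.

The projection $\mu$ appears in \cite[Section 3]{BHORS}, where the drop in degree
is noted. Ferguson, Ottaviani, Safey El Din and Turatti \cite{FOST} used it for
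sums of two squares, where it has no base points. For three squares, its base
locus is one of the varieties studied by Park and Sim \cite{PS}. What we add is
the resolution of the base scheme and the resulting count. The general procedure,
with one integral for each center of a blow-up, is standard; see
\cite[\S4.4]{Ful} and Aluffi's work on plane cubics~\cite{Alu}.

Section 2 proves all of Theorem~\ref{thm:main} except the degrees. Its ideas are
not new. The use of Gorenstein duality is due to Blekherman \cite{Ble}, the
recovery of the squares from a tangent hyperplane occurs in
\cite[Section 3]{BHORS} and \cite[Section 3]{CS}, and the two pencils on the K3
surface come from \cite[Section 2]{BHORS}. In Section 3 we resolve the base locus,
and in Section 4 we evaluate the integrals.

\section{Boundary Forms and K3 Surfaces}

Suppose that $q_1,\ldots,q_n\in R_d$ have no common zero in $\PP^{n-1}$, and let
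$I$ be the ideal they generate. The complete intersection $R/I$ is Gorenstein with
socle in degree $n(d-1)$, see \cite[Theorem CB8]{EGH}. In our two cases
$n(d-1)=2d$, and therefore
\begin{equation}\label{eq:gor}
I_{2d}\ \hbox{is a hyperplane in}\ R_{2d}
\quad\hbox{and}\quad I_d\,=\,\{f\in R_d : fR_d\subset I_{2d}\}.
\end{equation}
We combine this with two observations. The differential of the map
$(q_1,\ldots,q_r)\mapsto\sum q_i^2$ has image $\langle q_1,\ldots,q_r\rangle_{2d}$.
And if $\sum q_i^2$ is {\em nonsingular}, that is, if it lies outside the
discriminant, then the $q_i$ have no common complex zero.

\begin{lemma}\label{lem:bir}
The variety $D$ is an irreducible hypersurface different from the discriminant,
and $\mu:S_n\dashrightarrow D$ is birational.
\end{lemma}

\begin{proof}
By (\ref{eq:gor}), the differential of the parametrization of $D$ has corank one
at a general point. So $D$ is an irreducible hypersurface. It contains the
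nonsingular form $\sum x_i^{2d}$. Hence a general $F\in D$ is a nonsingular form
and a smooth point of $D$. For every representation $F=q_1^2+\cdots+q_n^2$, the
hyperplane $I_{2d}$ is then the tangent hyperplane of $D$ at $F$. By (\ref{eq:gor}),
the span $I_d$ of the $q_i$ depends only on $F$. The $q_i$ are a system of
parameters, so they are algebraically independent, and $F$ has only one preimage
in $\Sym^2I_d$.
\end{proof}

\begin{proposition}\label{prop:boundary}
The algebraic boundary of $\Sigma=\Sigma_{n,2d}$ is the union of $D$ and the
discriminant.
\end{proposition}

\begin{proof}
Let $F\in\partial\Sigma$ be nonsingular, and write $F=q_1^2+\cdots+q_r^2$ with
linearly independent real forms $q_i$. They have no common zero, so $r\geq n$, and
$n$ general linear combinations of them generate an ideal $I$ as in (\ref{eq:gor}).
If $r>n$ then some $q_i$ is not in $I_d$, and (\ref{eq:gor}) gives
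$\langle q_1,\ldots,q_r\rangle_{2d}=R_{2d}$. The implicit function theorem would
then put $F$ in the interior of $\Sigma$. Hence $r=n$ and $F\in D$.

We now show that both hypersurfaces occur. The sums of squares that vanish at a
given real point form a convex subset of $\partial\Sigma$, and they span the space
of forms singular at that point. Varying the point, we get a Zariski dense subset
of the discriminant.

By Hilbert's theorem, some strictly positive form lies outside the closed cone
$\Sigma$. The segment joining it to an interior point of $\Sigma$ meets
$\partial\Sigma$ in a strictly positive form. So the strictly positive part of
$\partial\Sigma$ is non-empty and open in $\partial\Sigma$, and it is a
semialgebraic set of codimension one. Each of its singular members has two
distinct conjugate singular points. Forms with two singular points have
codimension two, since the points impose $2n$ independent conditions and depend
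on $2n-2$ parameters. Thus $D\cap\partial\Sigma$ has codimension one, and it is
Zariski dense in $D$.
\end{proof}

A nonsingular form $F$ defines a K3 surface $S$, namely the double plane $y^2=F$
or the quartic surface $F=0$. The pull-back $A$ of the hyperplane class is a
polarization, with $A^2=2$ or $A^2=4$. The corresponding moduli spaces $M_2$ and
$M_4$ have dimension $19$. In each of them, the surfaces of Picard number at least
two form a countable union of irreducible divisors, the {\em Noether-Lefschetz
divisors}. See \cite{Huy} for these facts.

\begin{proposition}\label{prop:NL}
The nonsingular forms in $D$ map onto a dense subset of a Noether-Lefschetz divisor.
The general one gives a surface with a divisor class $B$ such that $B^2=0$ and
$A\cdot B=n$.
\end{proposition}

\begin{proof}
A general $F\in D$ can be written as $g^2-fh$ or as $fg-hk$, with $n$ forms of
degree $d$ that have no common zero. The respective matrix
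\[
\begin{pmatrix} f & g+y\\ g-y & h\end{pmatrix}
\qquad\hbox{or}\qquad
\begin{pmatrix} f & h\\ k & g\end{pmatrix}
\]
has rank one at every point of $S$. It defines a morphism from $S$ to the quadric
$\PP^1\times\PP^1\subset\PP^3$. The two rulings pull back to classes $B$ and
$dA-B$, both of square zero. Hence $A\cdot B=dA^2/2=n$, and $A$ and $B$ are
linearly independent. The fibers of the map $F\mapsto(S,A)$ are orbits of
$PGL(n,\CC)$. So the image of $D$ is irreducible of dimension at least
$m-(n^2-1)=18$, and the claim follows.
\end{proof}

\section{Matrices with Determinant Zero}

Let $W$ be the space of symmetric $2\times2$-matrices if $n=3$, and the space of
all $2\times2$-matrices if $n=4$. The determinant is a non-degenerate quadratic
form on $W$. The group $\Gamma=\CC^*\cdot SO(W)$ consists of the maps
$q\mapsto gqg^T$, respectively $q\mapsto gqh^T$, with $g,h\in GL(2,\CC)$.
An element $q$ of $U=R_d\otimes W$ is a matrix of forms. In an orthonormal basis
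of $W$ it is a tuple $(q_1,\ldots,q_n)$ with $\det q=\sum q_i^2$. We call
$\sum q_i\otimes q_i\in\Sym^2R_d$ the {\em Gram matrix} of $q$.

The variety $S_4$ is singular at some base points of $\mu$, so we work with the
projective quotient $X=\PP(U)/\!/SO(W)$ instead. The entries of the Gram matrix
generate the invariants of $O(W)$. They define a finite map $X\to S_n$ of degree
$[O(W):\pm SO(W)]=n-2$. Let $L$ be the pull-back of $\sO(1)$ and put $H=c_1(L)$.
The determinant is a section $\varphi$ of $R_{2d}\otimes L$. By Lemma~\ref{lem:bir},
it defines a rational map $X\dashrightarrow D$ of degree $n-2$.

Let $U^\circ\subset U$ be the set where the Gram matrix has rank at least $3$.
An element of $\Gamma$ that fixes a point of $U^\circ$ is the identity on a
non-degenerate subspace of $W$ of dimension $3$, and hence on $W$. So $\Gamma$ acts
freely on each affine open set where some $3\times3$-minor of the Gram matrix is
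non-zero. A free action of a reductive group on an affine variety gives a principal
bundle \cite{Lun}. Thus $U^\circ$ is a principal $\Gamma$-bundle over a smooth open
set $X^\circ\subset X$, and local computations on $X^\circ$ can be done with matrices.

In what follows, $l$ is a non-zero linear form, and each of $u$ and $v$ is a column
of two linearly independent linear forms. We set $I_u=\langle u_1,u_2\rangle$ and
$u\wedge w=u_1w_2-u_2w_1$. Note that $u\wedge w=0$ holds only for $w\in Ru$.
We write $G={\rm Gr}(2,4)$.

\begin{lemma}\label{lem:Y}
The zero set $Y$ of $\varphi$ is a smooth subvariety of $X^\circ$. Its preimage
$\widehat Y\subset U^\circ$ consists of the matrices
\[
q\,=\,l\,uu^T\quad(n=3),\qquad\qquad q\,=\,uv^T\quad(n=4).
\]
Taking the spans of the factors identifies $Y$ with $\PP^2\times\PP^2$,
respectively with $G\times G$.
\end{lemma}

\begin{proof}
A point of $Y$ is represented by a matrix $q$ with $\det q=0$ and non-zero Gram
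matrix. By unique factorization, $q$ is a product of the stated shape with
homogeneous factors of some degrees. If the two entries of one of the columns were
linearly dependent, then $q$ would take values in an isotropic subspace of $W$,
and its Gram matrix would vanish. In particular no column is constant, so all
factors are linear. Conversely, the $n$ entries of such a product are linearly
independent, unless $n=4$ and $I_u=I_v$. In that case $q$ is equivalent to $uu^T$,
whose Gram matrix has rank $3$. Hence $q\in U^\circ$.

The factors of $q$ are unique up to scalars, and this remains true to first order.
Indeed, suppose that the derivative of $l\,uu^T$ or $uv^T$ is zero. Multiplying on
the left by $(u_2,-u_1)$ gives $u\wedge\dot u=0$. So $\dot u\in\CC u$, and then
$\dot l\in\CC l$ or $\dot v\in\CC v$. The induced map from $\PP^2\times\PP^2$ or
$G\times G$ to $X^\circ$ is therefore an injective immersion.
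\end{proof}

Let $N$ be the normal bundle of $Y$, with fibers $U/T_q\widehat Y$. Its rank is
$22$ or $25$. We write
\[
\det(q+k)\,=\,\det q+\beta(q,k)+\det k ,
\]
where $\beta$ is bilinear. The derivative $d\varphi:N\to R_{2d}\otimes L$ is given
by $k\mapsto\beta(q,k)$. Put $\Delta=Y$ if $n=3$, and let $\Delta\subset Y$ be the
diagonal if $n=4$. In both cases $\dim\Delta=4$.

\begin{lemma}\label{lem:K}
The map $d\varphi$ is injective outside $\Delta$. Over $\Delta$, its image $J$ and
its kernel $K$ are vector bundles with the following fibers. The last column lists
matrices $k$ that represent the elements $\gamma$ of $K$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
 & q & J & K & k \\ \hline
n=3 & l\,uu^T & (lI_u^2)_6 & (I_u/lI_u)_3 & wu^T+uw^T \ \hbox{with}\ \,u\wedge w=\gamma \\
n=4 & uu^T & (I_u^2)_4 & (R/I_u)_2 &
 \left(\begin{smallmatrix}0&\gamma\\-\gamma&0\end{smallmatrix}\right)
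\end{array}
\]
\end{lemma}

\begin{proof}
The image is the part of degree $2d$ of the ideal generated by the entries of $q$.
For $n=3$ this ideal is $lI_u^2$, and the dimension is $21-3=18$. For $n=4$ it is
$I_uI_v$. In suitable coordinates this is the product of $\langle x_1,x_2\rangle$
with $\langle x_3,x_4\rangle$, $\langle x_1,x_3\rangle$ or $\langle x_1,x_2\rangle$,
and it contains $25$, $25$ or $22$ quartic monomials. So the kernel is zero outside
$\Delta$, and on $\Delta$ it has dimension $4$ for $n=3$ and $3$ for $n=4$.

These are also the dimensions of the listed quotients, and the listed matrices
satisfy $\beta(q,k)=0$. It remains to see which of them are tangent to $\widehat Y$.
For $n=3$, the tangent vectors are the matrices $wu^T+uw^T$ with
$w=\frac12\dot l\,u+l\,\dot u$. These $w$ are exactly those with
$u\wedge w\in lI_u$. For $n=4$, a tangent vector $\dot q=\dot uu^T+u\dot v^T$
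satisfies $\dot q_{12}-\dot q_{21}=u\wedge(\dot v-\dot u)\in I_u$, and taking
$\dot v=-\dot u$ produces every skew matrix with $\gamma\in(I_u)_2$.
\end{proof}

Thus the zero scheme of $\varphi$ is not reduced along $\Delta$. The next lemma is
the key step. It holds because $\det k=\pm\gamma^2$ for the matrices $k$ in the table.

\begin{lemma}\label{lem:Z}
Let $X_1$ be the blow-up of $X$ along $Y$, with exceptional divisor $E=\PP(N)$.
The zero scheme of the section of $R_{2d}\otimes L(-E)$ induced by $\varphi$ is the
smooth variety $Z=\PP(K)$.
\end{lemma}

\begin{proof}
The section has no zeros outside $E$, and on $E$ it is given by $d\varphi$.
By Lemma~\ref{lem:K}, its zero scheme is supported on $Z$, and it meets
$\PP(N|_\Delta)$ in the reduced scheme $Z$. So it suffices to show that every
tangent vector of the zero scheme is tangent to $\PP(N|_\Delta)$.

Fix $q$ and $k$ as in the table, with $\gamma\neq0$ in $K$, and choose a complement
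to $T_q\widehat Y$ in $U$ that contains $k$. A local analytic chart of the blow-up
of $U^\circ$ is $(q',k',t)\mapsto q'+tk'$, where $q'\in\widehat Y$ and $k'$ moves
in an affine hyperplane through $k$ in that complement. In this chart the section is
$\det(q'+tk')/t=\beta(q',k')+t\det k'$. Let $(\dot q,\dot k,\dot t)$ be tangent to
its zero scheme at $(q,k,0)$. Since $\beta(q,\dot k)\in J$, we have
\begin{equation}\label{eq:tangent}
\beta(\dot q,k)+\dot t\,\det k\ \in\ J.
\end{equation}
We must show that $\dot t=0$ and that $\dot q$ is tangent to the preimage of $\Delta$.

Let $n=3$. The identity $\det(wu^T+uw^T)=-(u\wedge w)^2$ gives $\det k=-\gamma^2$.
By the previous proof, $\dot q=w'u^T+u{w'}^T$ with $u\wedge w'\in lI_u$. Polarizing
the identity, we get $\beta(\dot q,k)=-2\gamma\,(u\wedge w')\in lI_u^2$. If
$\dot t\neq0$, then (\ref{eq:tangent}) says that $\gamma^2\in lI_u^2$. Hence
$\gamma=lf$ with $lf^2\in I_u^2$. The ideal $I_u^2$ is primary and does not contain
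$l$, so $f\in I_u$. This contradicts $\gamma\notin lI_u$.

Let $n=4$ and $\dot q=\dot uu^T+u\dot v^T$. Now (\ref{eq:tangent}) reads
\[
\gamma\cdot\bigl(u\wedge(\dot v-\dot u)+\dot t\,\gamma\bigr)\ \in\ I_u^2 .
\]
Since $I_u^2$ is primary and $\gamma\notin I_u$, the second factor lies in $I_u^2$.
Reducing it modulo $I_u$ gives $\dot t=0$. Then $u\wedge(\dot v-\dot u)\in I_u^2$,
so the entries of $\dot v-\dot u$ lie in the span of $u_1$ and $u_2$. This says
that $\dot q$ is tangent to the preimage of the diagonal.
\end{proof}

We can now write down the degree of $D$. We use additive notation for classes of
vector bundles, and $s=1/c$ is the total Segre class. On $\Delta$ consider the class
$\sF=mL-J$. Let $\rho$ be its rank and let $\kappa$ be the rank of $K$, so that
$(\rho,\kappa)$ is $(8,4)$ or $(11,3)$.

\begin{proposition}\label{prop:formula}
We have $(n-2)(\deg S_n-\deg D)=e_Y+e_Z$, where
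\begin{align*}
e_Y\,&=\,\int_Y(1+H)^m\,s(N),\\
e_Z\,&=\,\sum_{i+j+r=4}\ \sum_{\nu<\kappa+j}\binom{\rho-i}{\nu}
\int_\Delta c_i(\sF)\,s_j(K)\,s_r(N_{\Delta/Y}).
\end{align*}
\end{proposition}

\begin{proof}
Blow up a smooth center $C$ in the smooth locus of a projective variety of
dimension $m$. For a divisor class $h$ and the exceptional divisor $E_C$ one has
\[
\int(h-E_C)^m\,=\,\int h^m-\int_C(1+h)^m\,s(N_C)
\]
by \cite[Corollary 4.2.2]{Ful}. We apply this to $Y\subset X$ and then to
$Z\subset X_1$. By Lemma~\ref{lem:Z}, the second blow-up turns $X\dashrightarrow D$
into a morphism, under which the hyperplane class pulls back to $H-E-E_Z$. Hence
\[
(n-2)\deg D\,=\,(n-2)\deg S_n\,-\,e_Y\,-\int_Z(1+H+\zeta)^m\,s(N_Z),
\]
where $\zeta=-E|_Z$ is the class of $\sO(1)$ on $\PP(K)$. The chain
$Z\subset\PP(N|_\Delta)\subset E\subset X_1$ shows that
$N_Z=J(1)+N_{\Delta/Y}+\sO(-1)$. The last integrand is therefore
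\[
\frac{c(\sF(1))\,s(N_{\Delta/Y})}{1-\zeta}\,=\,
\sum_i c_i(\sF)\,s(N_{\Delta/Y})\,\frac{(1+\zeta)^{\rho-i}}{1-\zeta}.
\]
Since $\zeta^{\kappa-1+j}$ pushes forward to $s_j(K)$ on $\Delta$, its integral is $e_Z$.
\end{proof}

\section{Computing the Degrees}

The classical formula for symmetric determinantal varieties \cite{HT} states that
\[
\deg S_n\,=\,\prod_{j=0}^{9-n}\binom{10+j}{10-n-j}\Big/\binom{2j+1}{j}.
\]
It gives $\deg S_3=183040$ and $\deg S_4=306735$. To find $e_Y$ and $e_Z$, let
$\sA$ be the tautological bundle on $Y$ spanned by $u_1,u_2$, and let $\sB$ be the
one spanned by $l$ or by $v_1,v_2$. Put $a=c_1(\sA^*)$ and $b=c_1(\sB^*)$.
The $\Gamma$-module $W$ defines a bundle $\sW$ on $X^\circ$, with the quadratic map
$\det:\sW\to L$. On $Y$, the matrix $q$ is the multiplication map
$\Sym^2\sA\otimes\sB\to R_3$ or $\sA\otimes\sB\to R_2$. Hence
\[
\sW=\Sym^2\sA^*\otimes\sB^*,\ \ H=2a+2b\quad(n=3),\qquad
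\sW=\sA^*\otimes\sB^*,\ \ H=a+b\quad(n=4).
\]

\begin{lemma}\label{lem:sextic}
For ternary sextics, $e_Y+e_Z=99840$.
\end{lemma}

\begin{proof}
Here $\Delta=Y$ and $N=J+K$, so $e_Y=\int c(\sF)s(K)$. In $e_Z$ we have $r=0$ and
$\rho-i=\kappa+j=4+j$, so the binomial sum equals $2^{4+j}-1$. Together,
\begin{equation}\label{eq:sum3}
e_Y+e_Z\,=\,16\int_Y c(\sF)\sum_j2^js_j(K).
\end{equation}
The factors $2^j$ have the effect of doubling the Chern roots of $K$.

Write $[x]$ for the line bundle with first Chern class $x$. Evaluation at the point
defined by $I_u$ gives $(R/I_u)_r=[ra]$, and evaluation of the three partial
derivatives gives $(R/I_u^2)_5=3[4a]$. In Lemma~\ref{lem:K}, the bundle $J$ carries
the twist $L=[2a+2b]$. The bundle $K$ carries the twist $[a+b]$, because
$u\in R_1\otimes\sA^*$ and $w\in R_2\otimes\sA^*\otimes\sB^*$. Thus
\[
J\,=\,21[2a+b]-3[6a+b],\qquad K\,=\,10[a+b]-[4a+b]-6[a]+[3a].
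\]
The integral in (\ref{eq:sum3}) is then the coefficient of $a^2b^2$ in
\[
\frac{(1+2a+2b)^{16}\,(1+6a+b)^3\,(1+8a+2b)\,(1+2a)^6}{(1+2a+b)^{21}\,(1+6a)} .
\]
Modulo $a^3$ and $b^3$, the logarithm of this series has the homogeneous parts
\begin{align*}
\lambda_1&=22a+16b, & \lambda_2&=-70a^2-56ab-25b^2,\\
\lambda_3&=280a^2b+136ab^2, & \lambda_4&=-804a^2b^2 .
\end{align*}
Its part of degree four is $\lambda_4+\lambda_1\lambda_3+\frac12\lambda_2^2
+\frac12\lambda_1^2\lambda_2+\frac1{24}\lambda_1^4$, so the coefficient equals
\[
-804+7472+3318-34722+30976\,=\,6240 .
\]
Multiplying by $16$ gives $99840$.
\end{proof}

\begin{lemma}\label{lem:quartic}
For quaternary quartics, $e_Z=5650$ and $e_Y=530870$.
\end{lemma}

\begin{proof}
On $G$ we write $c(\sA^*)=1+a+\frac12a^2+p$. The class $p$ is half the difference
of the two Schubert classes of codimension two. It satisfies $ap=0$ and
$p^2=\frac14a^4$, and we have $\int_Ga^4=2$.

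We begin with $e_Z$. On $\Delta=G$, the bundle $J$ carries the twist
$L=(\det\sA^*)^{2}$, and $K$ carries the twist $\det\sA^*$, which is the skew part
of $\sW$. The ideal $I_u^2$ has generators $\Sym^2\sA$ and linear syzygies
$\sA\otimes\det\sA$, and $I_u$ is resolved by the Koszul complex. Using
$\sA\otimes\det\sA^*=\sA^*$, we get
\[
J\,=\,10\,\Sym^2\sA^*-4\sA^*,\qquad K\,=\,10\det\sA^*-4\sA^*+\sO .
\]
Moreover, $N_{\Delta/Y}$ is the tangent bundle of the quadric $G\subset\PP^5$. Hence
\begin{align*}
c(\sF)&=\frac{(1+2a)^{33}\,c(\sA^*)^4}{(1+a)^{10}\,(1+2a+2a^2+4p)^{10}}\\
 &=1+40a+(739a^2-36p)+8324a^3+63653a^4,\\
s(K)&=c(\sA^*)^4/(1+a)^{10}\,=\,1-6a+(23a^2+4p)-70a^3+185a^4,\\
s(N_{\Delta/Y})&=(1+2a)/(1+a)^6\,=\,1-4a+9a^2-14a^3+14a^4 .
\end{align*}
The next table lists the binomial sums in Proposition~\ref{prop:formula} and the
resulting factor of $c_i(\sF)$.
\[
\begin{array}{c|l|l}
i & \hbox{binomial sums for } j=0,\ldots,4-i & \hbox{factor of } c_i(\sF)\\ \hline
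4 & 29 & 29\\
3 & 37,\ 93 & -706a\\
2 & 46,\ 130,\ 256 & 9422a^2+1024p\\
1 & 56,\ 176,\ 386,\ 638 & -90460a^3\\
0 & 67,\ 232,\ 562,\ 1024,\ 1486 & 698390a^4
\end{array}
\]
We obtain $e_Z=2\,(1845937-5876744+6953642-3618400+698390)=5650$.

\smallskip

We turn to $e_Y$. The tangent bundle of $X^\circ$ is the quotient of
$R_2\otimes\sW$ by the adjoint bundle of $\Gamma$, whose class on $Y$ is
${\rm End}\,\sA+{\rm End}\,\sB-\sO$. The tangent bundle of $G$ has class
$4\sA^*-{\rm End}\,\sA$. Therefore
\[
N\,=\,10\,\sA^*\otimes\sB^*-4\sA^*-4\sB^*+\sO .
\]
Let $p'$ be the class $p$ on the second factor of $G\times G$, and set
\[
\pi=ab,\qquad\sigma=p+p',\qquad\tau=pp',\qquad g=1+H+\tfrac12H^2 .
\]
Multiplying out Chern roots and using $ap=bp'=0$, we find
\begin{align*}
c(\sA^*)\,c(\sB^*)&\,=\,g+\tfrac12H\pi+\tfrac14\pi^2+g\sigma+\tau,\\
c(\sA^*\otimes\sB^*)&\,=\,g^2-g\pi+2(1+H)\sigma+\sigma^2-4\tau .
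\end{align*}
This expresses the integrand
$(1+H)^{33}c(\sA^*)^4c(\sB^*)^4/c(\sA^*\otimes\sB^*)^{10}$ as a power series in
$H,\pi,\sigma,\tau$. Since $\pi\sigma=\pi\tau=H\tau=H^6\sigma=H^2\sigma^3=0$, only
nine monomials in these classes have a non-zero integral. Their coefficients can be
read from three specializations of the series. With $y_r=(1+H)^{33}g^{-16-r}$ and
$z=\pi/g$, these are
\begin{align*}
\sigma=\tau=0:&\quad y_0\,(1+\tfrac12Hz+\tfrac14gz^2)^4\,(1-z)^{-10},\\
\pi=\tau=0:&\quad y_0\,(1+\sigma)^4\,\bigl(1+(2(1+H)\sigma+\sigma^2)/g^2\bigr)^{-10},\\
H=\pi=0:&\quad (1+\sigma+\tau)^4\,\bigl((1+\sigma)^2-4\tau\bigr)^{-10}.
\end{align*}
The binomial theorem gives
$y_r=\sum_j\binom{-16-r}{j}(H^2/2)^j(1+H)^{17-r-j}$. The terms we need are
\begin{gather*}
y_0:\ 1454H^4,\ -\tfrac{9535}{4}H^8;\qquad
y_1:\ 1036H^5,\ -\tfrac{1879}{8}H^6;\qquad
y_2:\ 96H^2,\ 329H^3,\ \tfrac{2355}{4}H^4;\\
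y_3:\ 1,\ 14H,\ \tfrac{163}{2}H^2;\qquad
y_4:\ 68H^2,\ 166H^3,\ \tfrac{215}{2}H^4 .
\end{gather*}
The nine monomials are listed below. In the first six rows, the second column is the
series in $H$ that multiplies the given power of $\pi$ or $\sigma$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c}
\hbox{monomial} & \hbox{series in } H & \hbox{coefficient} & \hbox{integral}\\ \hline
H^8 & y_0 & -9535/4 & 280\\
H^6\pi & (10+2H)\,y_1 & -1107/4 & 80\\
H^4\pi^2 & (56+21H+2H^2)\,y_2 & 40071 & 24\\
H^2\pi^3 & (230+\frac{243}{2}H+\frac{43}{2}H^2+\cdots)\,y_3 & 40935/2 & 8\\
\pi^4 & (\frac{6163}{8}+\cdots)\,y_4 & 6163/8 & 4\\
H^4\sigma^2 & 6y_0-(90+80H)\,y_2+220(1+H)^2y_4 & 82133/2 & 2\\
\sigma^4 & & 3876 & 3/2\\
\sigma^2\tau & & 7452 & 1/2\\
\tau^2 & & 1046 & 1/4
\end{array}
\]
Multiplying the last two columns and adding up, we get $e_Y=530870$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
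Lemma~\ref{lem:bir} and Proposition~\ref{prop:boundary} describe the algebraic
boundary, and Proposition~\ref{prop:NL} is the statement on K3 surfaces.
By Proposition~\ref{prop:formula} and Lemmas~\ref{lem:sextic} and~\ref{lem:quartic},
the degree of $D$ equals
\[
183040-99840\,=\,83200
\qquad\hbox{and}\qquad
306735-\tfrac12\,(530870+5650)\,=\,38475
\]
for ternary sextics and quaternary quartics respectively.
\end{proof}

\begin{remark}
There is a quick numerical check for sextics, which is not part of the proof.
A remark in \cite[Section 2]{BHORS}, credited to Ottaviani, relates $D$ to curves
of genus $10$ with an effective even theta characteristic. By Teixidor i Bigas
\cite{Tei}, the divisor of such curves has class
$2^7(1025\lambda-128\delta_0-\cdots)$. A general pencil of plane sextics has
$\lambda=10$ and $\delta_0=75$, and it misses the other boundary divisors.
The intersection number is $2^7\cdot650=83200$. \qed
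\end{remark}

\end{document}
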